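\documentclass[10pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.4cm,right=2.4cm,top=2.2cm,bottom=2.2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb R}
\newcommand{\md}{\partial^\bullet}
\newcommand{\tgrad}{\nabla_\Gamma}
\newcommand{\gint}{\int_{\Gamma(t)}}
\newcommand{\V}{\mathbf V}
\newcommand{\eps}{\varepsilon}
\newcommand{\nH}[1]{\|#1\|_{H^1}}

\title{A short proof of regularisation and separation\\ for Cahn-Hilliard equations on evolving surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Caetano, Elliott, Grasselli and Poiatti proved that weak solutions of two Cahn-Hilliard models with logarithmic potential, posed on an evolving closed surface in $\R^3$, regularise instantly and separate strictly from the pure phases. We give one short proof for both models, under the same assumptions. Regularity comes from time averages of the weak solution itself, so that no approximate problem is needed. Separation comes from a single comparison with the solution of a linear elliptic equation. The proof also shows that the distance from the pure phases at time $t$ is at least $e^{-C/t}$.
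\end{abstract}

\section{Introduction}

Let $\{\Gamma(t)\}_{t\in[0,T]}$ be a closed surface in $\R^3$ carried by a given velocity field $\V$, and let $\md$ be the material derivative. We are concerned with the Cahn-Hilliard system
\begin{equation}\label{model1}
\md u+u\,\tgrad\cdot\V-\tgrad\cdot(u\V_a^\tau)=\Delta_\Gamma w,\qquad w=-\Delta_\Gamma u+F'(u),\qquad u(0)=u_0,
\end{equation}
in which $\V_a^\tau=\V_\tau-\V_a$ is the tangential part of $\V$ minus a tangential advective velocity, and with its weighted variant
\begin{equation}\label{model2}
\rho\,\md c=\tgrad\cdot(\rho\tgrad w),\qquad w=-\rho^{-1}\Delta_\Gamma c+F'(c),\qquad c(0)=c_0,
\end{equation}
in which the density solves $\md\rho+\rho\,\tgrad\cdot\V=0$, $\rho(0)\equiv1$. Derivations can be found in \cite{CE,CEGP}. For a fixed $\theta\in(0,1)$, the potential is
\[
F(r)=\frac\theta2\big((1+r)\ln(1+r)+(1-r)\ln(1-r)\big)+\frac{1-r^2}{2},\qquad r\in[-1,1].
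\]
Thus $F$ is even, bounded and nonnegative, $F''\ge-1$, and
\[
F'(r)=\frac\theta2\varphi(r)-r,\qquad\text{where}\quad\varphi(r):=\ln\frac{1+r}{1-r}.
\]

Weak well-posedness is due to Caetano and Elliott \cite{CE}. The main theorem of Caetano, Elliott, Grasselli and Poiatti \cite{CEGP}, stated there once for each model, says that $\sqrt t\,w$ is bounded in $H^1$, that $\sqrt t\,\md u$ is square integrable with values in $H^1$, and that $|u|\le1-\xi$ on $[\tau,T]$ for every $\tau>0$, with $\xi=\xi(\tau)>0$. Our aim is a simpler proof of this theorem; see Theorems \ref{main1} and \ref{main2}.

In planar domains, strict separation goes back to Miranville and Zelik \cite{MZ}. Giorgini, Grasselli and Miranville \cite{GGM} obtained it from $L^p$ bounds on $F''(u)$, which they derived from the Trudinger-Moser inequality; see \cite{GGG} for further proofs. Gal and Poiatti \cite{GP} later used a De Giorgi iteration, which needs no information on $F''$ and covers more general potentials. On evolving surfaces, the proof in \cite{CEGP} regularises the potential, sets up a Galerkin scheme for each model, and passes to the limit twice. It then follows \cite{GGM}, estimating in turn $\varphi(u)$ in $L^p$, $\varphi'(u)$ in $L^p$ and $\varphi(u)$ in $W^{1,p}$. Abels, Garcke and Poiatti \cite{AGP} treat the potentials of \cite{GP} for a convective equation, with smoother surfaces and initial data.

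Our proof rests on two observations.
\begin{itemize}
\item The regularity estimate can be carried out on the weak solution. We freeze the coefficients at time $t$ and average over $(t-h,t)$. After a rescaling of the test function, the singular term enters only through a difference with a good sign. Freezing costs an error of order $h$. This is exactly enough to allow testing with the difference quotient of $w$, whose norm in $L^2(0,T;H^1)$ is at most of order $1/h$.
\item Separation follows from one barrier. Where $u>1-\eps$, the logarithm gives $-\Delta_\Gamma u+u\le C\eps^2e^{4w/\theta}$. In two dimensions $e^{4w/\theta}\in L^2$, so the maximum principle yields $u\le1-\eps+M\eps^2$ with $M$ independent of $\eps$. The right-hand side is less than $1$ for small $\eps$. The bounds on $\varphi(u)$ and $\varphi'(u)$ then become consequences of separation.
\end{itemize}

Several ingredients are borrowed. Time differences and convexity inequalities are classical for gradient flows \cite{Bre}, and were applied to the Cahn-Hilliard equation in fixed domains in, for example, \cite{Abe}. The functional that we differentiate is the one of \cite{CEGP} without its potential term. The control of the mean of $w$ is a form of the argument of \cite{KNP,MZ}. Comparison with constants is the usual way to obtain separation when $w$ is bounded, and exponential integrability of $w$ is the key point of \cite{GGM}. We are not aware of an earlier use of the barrier in Lemma \ref{barrier}. No estimate from \cite{CE} or \cite{CEGP} is used: we rely only on the Poincar\'e and Sobolev inequalities and on linear $H^2$ regularity.

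Section \ref{motion} states the assumptions and transfers everything to the initial surface. Section \ref{first} contains the proof for \eqref{model1}, and Section \ref{second} checks that it applies to \eqref{model2}. Appendix \ref{app} proves the classical exponential integrability bound that we need.

\section{Surface motion: assumptions}\label{motion}

Let $\Gamma_0\subset\R^3$ be a closed, connected, orientable $C^2$-surface, and let $\Phi_t^0\colon\Gamma_0\to\Gamma(t)$, $t\in[0,T]$, be $C^2$-diffeomorphisms with $\Phi_0^0=\mathrm{id}$. The hypotheses are those of \cite{CEGP}. The first is always in force, and the second is needed only for \eqref{model1}.

\medskip\noindent\textbf{Assumption $\mathbf A_\Phi$.} $\V\in C^0([0,T];C^2(\R^3;\R^3))$ and $\frac{d}{dt}\Phi_t^0=\V(t,\Phi_t^0)$.

\smallskip\noindent\textbf{Assumption $\mathbf B_\Phi$.} $\V\in C^1([0,T];C^2(\R^3;\R^3))$ and $\V_a\in C^1([0,T];C^1(\R^3;\R^3))$.

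\medskip
We identify a function $\eta$ on $\Gamma(t)$ with $\eta\circ\Phi_t^0$. Spaces written without a domain refer to $\Gamma_0$, as does $\nabla$, and $\langle\cdot,\cdot\rangle$ is the duality between $H^{-1}=(H^1)^*$ and $H^1$ that extends the product of $L^2$.

Cover $\Gamma_0$ by finitely many parametrisations $X_0$, and put $X=\Phi_t^0\circ X_0$. By the flow equation, $X\in C^1([0,T];C^2)$. Hence the metric $g_{ij}=\partial_iX\cdot\partial_jX$ belongs to $C^1([0,T];C^1)$, and it is uniformly positive definite by compactness. In particular the $L^p$, $H^1$ and $H^2$ norms on $\Gamma(t)$ and on $\Gamma_0$ are equivalent, uniformly in $t$. The area factor $J$, defined by $\gint\eta=\int_{\Gamma_0}J(t)\eta$, is positive and satisfies
\begin{equation}\label{J}
J,\,J^{-1}\in C^1([0,T];C^1(\Gamma_0)),\qquad\partial_tJ=J\,\tgrad\cdot\V.
\end{equation}
In coordinates,
\begin{equation}\label{coord}
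\begin{gathered}
\tgrad f\cdot\tgrad\eta=g^{ij}\partial_if\,\partial_j\eta,\qquad
\tgrad\cdot\V=g^{ij}\,\partial_iX\cdot\partial_j\big(\V(t,X)\big),\\
\V_a^\tau\cdot\tgrad\eta=g^{ij}\big((\V-\V_a)(t,X)\cdot\partial_iX\big)\partial_j\eta.
\end{gathered}
\end{equation}

The weak material derivative of \cite{CE} is defined by the identity
\[
\int_0^T\langle\md u,\eta\rangle_{\Gamma(t)}=-\int_0^T\!\!\gint u\,(\md\eta+\eta\,\tgrad\cdot\V)=-\int_0^T\!\!\int_{\Gamma_0}u\,\partial_t(J\eta),
\]
which holds, by density, for all $\eta\in C_c^1((0,T);H^1)$. Replacing $\eta$ by $\eta/J$ shows that $u$ has an ordinary weak time derivative $u'\in L^2(0,T;H^{-1})$, with
\begin{equation}\label{md}
\langle\md u,\eta\rangle_{\Gamma(t)}=\langle u',J\eta\rangle.
\end{equation}
In particular, $\md u=u'$ whenever $u'$ is a function.

Finally, let
\[
a_t(f,\eta):=\gint\tgrad f\cdot\tgrad\eta.
\]
If $z\in H^1$ and $f\in L^2$ satisfy $a_t(z,\eta)=\int_{\Gamma_0}f\eta$ for all $\eta\in H^1$, then
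\begin{equation}\label{elliptic}
\|z\|_{L^\infty}\le C\|z\|_{H^2}\le C\big(\|f\|_{L^2}+\nH z\big).
\end{equation}
This is the Sobolev embedding, followed by the interior $H^2$ estimate for uniformly elliptic operators with Lipschitz coefficients \cite[Theorem 8.8]{GT} in each chart. The constant is independent of $t$, because the bounds on $g_{ij}$ are.

\medskip\noindent\textbf{Constants.} The letters $C$ (large) and $\kappa$ (small) denote positive constants that may change from line to line. They depend only on $T$, $\theta$, $\Gamma_0$, the velocity fields, the initial energy, and the number $\alpha<1$ that measures the initial mass below.

\section{The first model}\label{first}

\subsection{Weak formulation}

Let Assumptions $\mathbf A_\Phi$ and $\mathbf B_\Phi$ hold. The initial datum is admissible if
\begin{equation}\label{data}
u_0\in H^1,\qquad|u_0|\le1,\qquad\alpha:=\max_{t\in[0,T]}\frac1{|\Gamma(t)|}\Big|\int_{\Gamma_0}u_0\Big|<1.
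\end{equation}
We use a notation that will also fit the second model. Set
\[
\mu:=J,\qquad d_t:=a_t,\qquad\ell_t(f,\eta):=\gint f\,\big(\eta\,\tgrad\cdot\V+\V_a^\tau\cdot\tgrad\eta\big),
\]
and define the weighted product and the free energy by
\[
(f,\eta)_t:=\int_{\Gamma_0}\mu(t)f\eta,\qquad E_t(v):=\tfrac12a_t(v,v)+(F(v),1)_t\ge0.
\]
In view of \eqref{md}, a \emph{weak solution} is a pair
\begin{equation}\label{class}
u\in L^\infty(0,T;H^1)\cap H^1(0,T;H^{-1}),\qquad w\in L^2(0,T;H^1),
\end{equation}
with $u(0)=u_0$, $|u|<1$ a.e.\ and $F'(u)\in L^2(0,T;L^2)$, such that for a.a.\ $t$ and all $\eta\in H^1$
\begin{align}
\langle u',\mu(t)\eta\rangle+d_t(w,\eta)+\ell_t(u,\eta)&=0,\label{eqA}\\
a_t(u,\eta)+(F'(u)-w,\eta)_t&=0.\label{eqB}
\end{align}
Under \eqref{data} there is exactly one such pair \cite[Section 5]{CE}. (That solution has $u\in L^2(0,T;H^2)$, which accounts for the condition on $F'(u)$.) We quote this only to identify the solution: the argument below applies to any weak solution.

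Besides \eqref{elliptic}, we shall use three properties.
\begin{itemize}
\item[(P1)] $\mu>0$ and $\mu,\mu^{-1}\in C^1([0,T];C^1(\Gamma_0))$.
\item[(P2)] $a_t$ and $d_t$ are bounded symmetric forms on $H^1$, with $a_t(\eta,\eta),\,d_t(\eta,\eta)\ge\kappa\|\nabla\eta\|_{L^2}^2$, and $\ell_t$ is a bounded form on $L^2\times H^1$. All three are $C^1$ functions of $t\in[0,T]$ in the operator norm.
\item[(P3)] $|(u(t),1)_t|\le\alpha\,(1,1)_t$ for all $t$.
\end{itemize}
Property (P1) is \eqref{J}. Property (P2) holds because the coefficients in \eqref{coord} belong to $C^1([0,T];C^0)$; Assumption $\mathbf B_\Phi$ is used only here, and only for $\ell_t$. For (P3), equations \eqref{J} and \eqref{eqA} give $\frac d{dt}(u,1)_t=\langle u',\mu\rangle+\ell_t(u,1)=0$, and $(1,1)_t=|\Gamma(t)|$.

\subsection{Regularisation and strict separation property}

\begin{theorem}\label{main1}
Assume $\mathbf A_\Phi$, $\mathbf B_\Phi$ and \eqref{data}, and let $(u,w)$ be the weak solution of \eqref{model1}.
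\begin{itemize}
\item[(i)] For a.a.\ $t\in[0,T]$,
\[
t\|w(t)\|_{H^1(\Gamma(t))}^2+\int_0^ts\,\|\md u(s)\|_{H^1(\Gamma(s))}^2\,ds\le C.
\]
\item[(ii)] For each $\tau\in(0,T]$ there is $C_\tau$, depending only on $\tau$ and on the same quantities as $C$, such that for a.a.\ $t\in[\tau,T]$ and all $p\in[2,\infty]$,
\[
\|w\|_{H^1(\Gamma(t))}+\|u\|_{H^2(\Gamma(t))}+\|\varphi(u)\|_{L^p(\Gamma(t))}+\|\varphi'(u)\|_{L^p(\Gamma(t))}\le C_\tau.
\]
\item[(iii)] For each $\tau\in(0,T]$, with $\xi=e^{-C/\tau}$,
\[
\|u(t)\|_{L^\infty(\Gamma(t))}\le1-\xi\qquad\text{for a.a.\ }t\in[\tau,T].
\]
\end{itemize}
\end{theorem}

\begin{remark}
The dependence on $\alpha$ is left implicit in the statement in \cite{CEGP}, but it enters the proof there as well. It cannot be avoided, as constant solutions close to $\pm1$ on a stationary surface show.
\end{remark}

\begin{remark}
By \eqref{class}, $u\in C^0([0,T];L^2)$. Since $H^2$ embeds compactly in $C^0(\Gamma_0)$, part (ii) gives $u\in C^0([\tau,T];C^0(\Gamma_0))$. So (iii) holds at every time and every point, with no further assumption on the flow.
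\end{remark}

\subsubsection{Energy estimate}

\begin{prop}\label{energy}
Every weak solution satisfies
\begin{gather}
\tfrac12d_t(w,w)+\ell_t(u,w)\ge\kappa\nH w^2-C\qquad\text{for a.a.\ }t,\label{coercive}\\
\esssup_{t\in[0,T]}\nH{u(t)}^2+\int_0^T\nH w^2\le C.\label{enest}
\end{gather}
\end{prop}

\begin{proof}
Let $v\in H^1$ with $|v|\le1$. Test \eqref{eqB} with $u-v$. Since $v\mapsto a_t(v,v)$ and $r\mapsto F(r)+r^2/2$ are convex, we obtain, for a.a.\ $t$,
\begin{equation}\label{convex}
E_t(u)-E_t(v)\le\big(w+\tfrac12(u-v),\,u-v\big)_t.
\end{equation}
We make two choices of $v$.

First let $\bar w$ be the mean of $w(t)$ over $\Gamma_0$, and let $v$ be the constant $\pm1$ for which $v\bar w=|\bar w|$. Then \eqref{convex} gives $(w,v-u)_t\le C$. By (P3) and Poincar\'e's inequality,
\[
(1-\alpha)(1,1)_t\,|\bar w|\le(\bar w,v-u)_t\le C+|(w-\bar w,v-u)_t|\le C\big(1+\|\nabla w\|_{L^2}\big).
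\]
Hence $\nH w^2\le C(1+d_t(w,w))$. Since $|\ell_t(u,w)|\le C\nH w$, Young's inequality gives \eqref{coercive}.

Next put $u(t):=u_0$ and $E_t:=E_0$ for $t<0$, and write $e(t):=E_t(u(t))$ and $\delta_hu(t):=u(t)-u(t-h)$ for $h>0$. By (P1) and (P2), $|E_t(v)-E_s(v)|\le C|t-s|(1+E_s(v))$ whenever $|v|\le1$. The choice $v=u(t-h)$ in \eqref{convex} therefore gives
\[
\frac{e(t)-e(t-h)}h\le\Big\langle\frac{\delta_hu}h,\,\mu\big(w+\tfrac12\delta_hu\big)\Big\rangle+C\big(1+e(t-h)\big).
\]
The integral of the left-hand side over $(0,t)$ is $\frac1h\int_{t-h}^te-E_0(u_0)$. As $h\to0$, we have $\delta_hu/h\to u'$ in $L^2(0,T;H^{-1})$ and $\delta_hu\to0$ in $L^2(0,T;H^1)$. So at every Lebesgue point $t$ of the bounded function $e$,
\[
e(t)\le E_0(u_0)+\int_0^t\langle u',\mu w\rangle+C\int_0^t(1+e).
\]
By \eqref{eqA} and \eqref{coercive}, $\langle u',\mu w\rangle=-d_t(w,w)-\ell_t(u,w)\le C-\kappa\nH w^2$. Gronwall's lemma and $\nH u^2\le C(1+e)$ now give \eqref{enest}.
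\end{proof}

\subsubsection{A barrier}

The next lemma concerns a single time.

\begin{lem}\label{barrier}
Fix $t\in[0,T]$. Let $u,w\in H^1$ satisfy \eqref{eqB}, with $|u|<1$ a.e.\ and $F'(u)\in L^2$. Then
\[
\|u\|_{L^\infty}\le1-\kappa\exp\big(-C\nH w^2\big).
\]
\end{lem}

\begin{proof}
The form $B(f,\eta):=a_t(f,\eta)+(f,\eta)_t$ is an inner product on $H^1$, equivalent to the usual one uniformly in $t$. Set $g:=e^{4(w+2)/\theta}$. By Lemma \ref{trudinger}, $\|g\|_{L^2}\le C\exp(C\nH w^2)$. Let $z\in H^1$ solve the linear problem
\[
B(z,\eta)=(g,\eta)_t\qquad\text{for all }\eta\in H^1.
\]
Testing with $\min\{z,0\}$ shows that $z\ge0$, and testing with $z$ shows that $\nH z\le C\|g\|_{L^2}$. By \eqref{elliptic}, $z\le M:=C\exp(C\nH w^2)$, and we may assume that $M\ge1$. Define
\[
\eps:=\frac1{2M},\qquad\psi:=1-\eps+\eps^2z,\qquad\text{so that}\qquad1-\eps\le\psi\le1-\frac\eps2.
\]
Where $u>\psi$, we have $\varphi(u)\ge-\ln\eps$, and therefore
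\[
w-F'(u)+u\le w+2+\frac\theta2\ln\eps=\frac\theta4\ln(\eps^2g)\le\eps^2g.
\]
Taking $\eta=(u-\psi)_+$ in \eqref{eqB} and in the equation for $z$, we find
\[
B(\eta,\eta)=B(u-\psi,\eta)=\big(w-F'(u)+u-\eps^2g-(1-\eps),\,\eta\big)_t\le0.
\]
Thus $u\le\psi\le1-1/(4M)$. Since $F'$ is odd, the same argument applies to $(-u,-w)$.
\end{proof}

\subsubsection{Proof of Theorem \ref{main1}}

\noindent\underline{Part (i).} \textbf{Step 1. Freezing the coefficients.}
Given $s,t\in[0,T]$ and $\eta\in H^1$, put $\tilde\eta:=\eta\,\mu(t)/\mu(s)$. By (P1), $\nH{\tilde\eta-\eta}\le C|t-s|\nH\eta$. For a.a.\ $s$, equations \eqref{eqA} and \eqref{eqB} at time $s$, tested with $\tilde\eta$, read
\[
\langle u'(s),\mu(t)\eta\rangle=-d_s(w(s),\tilde\eta)-\ell_s(u(s),\tilde\eta),\qquad
\big(F'(u(s))-w(s),\eta\big)_t=-a_s(u(s),\tilde\eta).
\]
On the right-hand sides we replace $\tilde\eta$ by $\eta$, and the forms at time $s$ by those at time $t$. By (P2) and \eqref{enest},
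\begin{align}
\big|\langle u'(s),\mu(t)\eta\rangle+d_t(w(s),\eta)+\ell_t(u(s),\eta)\big|&\le C|t-s|\big(1+\nH{w(s)}\big)\nH\eta,\label{frA}\\
\big|a_t(u(s),\eta)+\big(F'(u(s))-w(s),\eta\big)_t\big|&\le C|t-s|\,\nH\eta.\label{frB}
\end{align}

\noindent\textbf{Step 2. Averaging in time.}
For $0<h<T$ and $t\in[h,T]$, let
\[
u_h(t):=\frac1h\int_{t-h}^tu,\qquad w_h(t):=\frac1h\int_{t-h}^tw.
\]
Both belong to $H^1(h,T;H^1)$, with $u_h'=(u(t)-u(t-h))/h$ and $w_h'=(w(t)-w(t-h))/h$. Define $G\ge1$ by
\[
G(t)^2:=1+\nH{w(t)}^2+\nH{w(t-h)}^2+\frac1h\int_{t-h}^t\nH w^2.
\]
Then, using \eqref{enest} for the last bound,
\begin{equation}\label{G}
|u_h|\le1,\qquad\nH{w_h}\le G,\qquad h\nH{w_h'}\le2G,\qquad\int_h^TG^2\le C.
\end{equation}
All constants below are independent of $h$. Averaging \eqref{frA} over $s\in(t-h,t)$ gives, for a.a.\ $t\in(h,T)$ and all $\eta\in H^1$,
\begin{equation}\label{avA}
\big|(u_h',\eta)_t+d_t(w_h,\eta)+\ell_t(u_h,\eta)\big|\le ChG\nH\eta.
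\end{equation}
Consider the absolutely continuous function
\[
Q_h(t):=\tfrac12d_t(w_h,w_h)+\ell_t(u_h,w_h),\qquad\text{which satisfies}\quad|Q_h|\le CG^2.
\]
By (P2) and \eqref{G}, $Q_h'\le d_t(w_h,w_h')+\ell_t(u_h,w_h')+CG\nH{u_h'}+CG^2$. Take $\eta=w_h'$ in \eqref{avA}. The error is at most $CG^2$ by \eqref{G}, so
\begin{equation}\label{one}
Q_h'+(u_h',w_h')_t\le CG\nH{u_h'}+CG^2.
\end{equation}
Next subtract \eqref{frB} with $s=t-h$ from \eqref{eqB}, divide by $h$, and take $\eta=u_h'$. Since $F''\ge-1$,
\begin{equation}\label{two}
a_t(u_h',u_h')-(u_h',u_h')_t\le(w_h',u_h')_t+C\nH{u_h'}.
\end{equation}
Finally, \eqref{avA} with $\eta=u_h'$ gives
\begin{equation}\label{three}
(u_h',u_h')_t\le CG\nH{u_h'}.
\end{equation}
Add \eqref{one}, \eqref{two} and twice \eqref{three}. The terms $(u_h',w_h')_t$ cancel, and $a_t(u_h',u_h')+(u_h',u_h')_t\ge\kappa\nH{u_h'}^2$. By Young's inequality,
\[
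Q_h'+\kappa\nH{u_h'}^2\le CG^2\qquad\text{a.e.\ in }(h,T).
\]
Multiplying by $t-h$ and integrating, we conclude that for every $t\in[h,T]$
\begin{equation}\label{final}
(t-h)Q_h(t)+\kappa\int_h^t(s-h)\nH{u_h'}^2\,ds\le\int_h^t\big(Q_h+CTG^2\big)\le C.
\end{equation}

\noindent\textbf{Step 3. Limit as $h\to0$.}
For a.a.\ $t$, Lebesgue's differentiation theorem gives $u_h(t)\to u(t)$ and $w_h(t)\to w(t)$ in $H^1$. By \eqref{coercive}, $\lim_{h\to0}Q_h(t)\ge\kappa\nH{w(t)}^2-C$. Hence, by \eqref{final}, the functions $s\mapsto\sqrt{s-h}\,u_h'(s)$, extended by zero to $(0,h)$, stay bounded in $L^2(0,t;H^1)$ as $h\to0$. They converge to $\sqrt s\,u'$ in $L^2(0,t;H^{-1})$, and so also weakly in $L^2(0,t;H^1)$. Weak lower semicontinuity in \eqref{final} yields
\[
t\nH{w(t)}^2+\int_0^ts\nH{u'(s)}^2\,ds\le C.
\]
By \eqref{md} and the equivalence of norms, this is (i).

\medskip\noindent\underline{Part (iii).}
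By (i), $\nH{w(t)}^2\le C/t$ for a.a.\ $t$. Lemma \ref{barrier} gives $1-\|u(t)\|_{L^\infty}\ge\kappa e^{-C/t}$. Since $t\le T$, the factor $\kappa$ can be absorbed by enlarging $C$.

\medskip\noindent\underline{Part (ii).}
The bound on $w$ is contained in (i). By (iii), $|\varphi(u)|\le\ln(2/\xi)$ and $0<\varphi'(u)\le2/\xi$, which gives all the $L^p$ bounds. The $H^2$ bound follows from \eqref{enest} and \eqref{elliptic}, applied to \eqref{eqB} with $f=\mu\,(w-F'(u))$. \qed

\section{The second model}\label{second}

\subsection{Weak formulation}

We now assume only $\mathbf A_\Phi$, and take
\begin{equation}\label{data2}
c_0\in H^1,\qquad|c_0|\le1,\qquad\alpha:=\frac1{|\Gamma_0|}\Big|\int_{\Gamma_0}c_0\Big|<1.
\end{equation}
By \eqref{J}, the density is $\rho=1/J$. A weak solution of \eqref{model2} is a pair $(c,w)$ in the class \eqref{class}, with $c(0)=c_0$, $|c|<1$ a.e.\ and $F'(c)\in L^2(0,T;L^2)$, such that for a.a.\ $t$ and all $\eta\in H^1$
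\begin{equation}\label{weak2}
\langle\md c,\rho\eta\rangle_{\Gamma(t)}+\gint\rho\,\tgrad w\cdot\tgrad\eta=0,\qquad
\gint\tgrad c\cdot\tgrad\eta+\gint\rho\,(F'(c)-w)\eta=0.
\end{equation}
For its existence and uniqueness see \cite[Section 6]{CE} and \cite[Section 4]{CEGP}. The energy is now $\gint\big(\frac12|\tgrad c|^2+\rho F(c)\big)$.

\subsection{Regularisation and strict separation property}

\begin{theorem}\label{main2}
Assume $\mathbf A_\Phi$ and \eqref{data2}, and let $(c,w)$ be the weak solution of \eqref{model2}. Then statements (i), (ii) and (iii) of Theorem \ref{main1} hold with $c$ in place of $u$.
\end{theorem}

\begin{proof}
By \eqref{md} and $\rho J=1$, system \eqref{weak2} is \eqref{eqA}--\eqref{eqB} with $u=c$ and
\[
\mu:=1,\qquad d_t(f,\eta):=\gint\rho\,\tgrad f\cdot\tgrad\eta,\qquad\ell_t:=0,
\]
and $E_t$ is the energy of this model. Property (P1) is trivial. Property (P2) follows from \eqref{J} and the first formula in \eqref{coord}, which need only $\mathbf A_\Phi$. Taking $\eta=1$ in \eqref{eqA} shows that $\int_{\Gamma_0}c(t)$ is constant, which gives (P3). The proofs in Section \ref{first} use nothing else about $\mu$, $d_t$ and $\ell_t$, so they apply unchanged.
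\end{proof}

\appendix
\section{A basic inequality}\label{app}

The following is a standard consequence of Trudinger's inequality \cite{Tru}. For completeness we derive it from the Sobolev embedding $W^{1,1}(\Gamma_0)\hookrightarrow L^2(\Gamma_0)$, by the truncation method that goes back to Maz'ya (see \cite{Haj}).

\begin{lem}\label{trudinger}
There is $C$, depending only on $\Gamma_0$, such that $\int_{\Gamma_0}e^v\le C\exp\big(C\nH v^2\big)$ for all $v\in H^1$.
\end{lem}

\begin{proof}
For integers $j\ge0$, let $\lambda_j:=|\{v>j\}|$ and $v_j:=\min\{(v-j)_+,1\}$. The function $v_j$ equals $1$ on $\{v>j+1\}$, and both $v_j$ and $\nabla v_j$ vanish a.e.\ outside $\{v>j\}$. By the Sobolev and Cauchy-Schwarz inequalities, there is $S=S(\Gamma_0)$ with
\[
\lambda_{j+1}\le\|v_j\|_{L^2}^2\le C\|v_j\|_{W^{1,1}}^2\le S\lambda_j\nH{v_j}^2.
\]
Moreover $\sum_jv_j^2\le v^2$ and $\sum_j|\nabla v_j|^2\le|\nabla v|^2$ a.e. The inequality between the geometric and arithmetic means therefore gives, for $n\ge1$,
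\[
\lambda_n\le|\Gamma_0|\prod_{j=0}^{n-1}S\nH{v_j}^2\le|\Gamma_0|\Big(\frac{S\nH v^2}n\Big)^n\le|\Gamma_0|\frac{(S\nH v^2)^n}{n!}.
\]
Hence $\int_{\Gamma_0}e^v\le|\Gamma_0|+\sum_{n\ge0}e^{n+1}\lambda_n\le(1+e)|\Gamma_0|\exp\big(eS\nH v^2\big)$.
\end{proof}

\end{document}
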